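# Condition C for Invariant Connections by Smoothing

Claude

*Autonomous unpublished manuscript*

## §1. The two forms of Condition C

Over a compact manifold of dimension at most three, the Yang-Mills functional satisfies the Palais-Smale Condition C, by work of S. Sedlacek [10] and C. Taubes [11] based on K. Uhlenbeck's compactness theorem [12]. In higher dimensions the condition fails, but symmetry can restore it. T. Parker [7] studied connections invariant under a group whose orbits have codimension at most three, and J. Råde [8], [9] determined exactly which form of Condition C holds for them. This paper gives a simpler proof of the two main theorems of [9].

Throughout, $X$ is a closed Riemannian $n$-manifold and $P\to X$ is a principal bundle with compact structure group $G$. A compact Lie group $H$ acts smoothly on $X$ by isometries. We fix an arbitrary lift of this action to $P$, and therefore drop the index that labels the lifts in [9]. We write $\mathcal A$ and $\mathcal G$ for the smooth connections and gauge transformations, $\mathcal A^H$ and $\mathcal G^H$ for the invariant ones, and
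$$\pi:\mathcal A^H/\mathcal G^H\to\mathcal A/\mathcal G$$
for the natural map.

The $L^q$ norm is denoted $\|\cdot\|_q$. We put $\|a\|_{1,A}^2=\|a\|_2^2+\|\nabla_Aa\|_2^2$ and let $\|\cdot\|_{-1,A}$ be the dual norm. The Morrey norm of a function is
$$\|f\|_{L^2_3}^2=\|f\|_2^2+\sup_{x,\rho}\ \rho^{3-n}\int_{D_\rho(x)}f^2,$$
where $D_\rho(x)$ runs over the geodesic balls of radius at most half the injectivity radius. Convergence $a_k\to0$ in $L^{1,2}_3$ means that $|a_k|$ and $|\nabla_Aa_k|$ tend to zero in $L^2_3$ for one, and hence every, $A\in\mathcal A$.

**Definition.** *We call $A_k\in\mathcal A^H$ a Palais-Smale sequence if $\|F_{A_k}\|_2$ is bounded and $\|d_{A_k}^*F_{A_k}\|_{-1,A_k}\to0$.*

**Definition.** *Weak Condition C means that every Palais-Smale sequence in $\mathcal A^H$ has a subsequence for which $g_k.A_k$ converges in $L^{1,2}_3$ to a Yang-Mills connection in $\mathcal A^H$, for suitable $g_k\in\mathcal G$. Strong Condition C is the same statement with $g_k\in\mathcal G^H$.*

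**Theorem 1.** (Råde [9]) *Suppose that no $H$-orbit in $X$ has codimension greater than three. Then $\mathcal A^H$ satisfies weak Condition C.*

**Theorem 2.** (Råde [9]) *Under the same hypothesis, $\mathcal A^H$ satisfies strong Condition C if and only if $\pi^{-1}[Y]$ is finite for every Yang-Mills connection $Y$.*

The difficulty, noticed by U. Gritsch (see [9] §1), is that gauge fixing destroys invariance, and with it the three-dimensional Sobolev inequalities. Råde's solution is to repeat the three-dimensional theory in Morrey spaces, including Uhlenbeck's theorem and the slice theorem. This requires Adams's embedding theorem, a compact embedding theorem, Peetre's singular integral estimates, and boundary value problems in those spaces.

We instead use the symmetry *before* choosing any gauge. One application of the contraction principle moves $A_k$ a small distance to an invariant connection with uniformly bounded curvature (§2). For bounded curvature, compactness is elementary in every dimension. The limiting gauge orbit has a unique nearby point in Coulomb gauge relative to the smoothed connection, and uniqueness makes this point invariant. Both theorems follow (§3).

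No analysis in Morrey spaces is needed: the Morrey norm enters only at the end, through the elementary inequality (2.3). Nor do we assume Uhlenbeck's theorem or the slice theorem. Appendix A proves the one classical compactness statement that we use, so the argument rests only on the Weitzenböck formulas, the Sobolev and Rellich theorems, linear elliptic theory in $L^q$, and the implicit function theorem.

Several ingredients are borrowed. Lemma 2.1 is known; see [6], [7], and [9] Lemma A.1. The use of Kato's inequality to make constants independent of the connection is familiar from Taubes's work. Equation (2.4) is an implicit Euler step for the Yang-Mills heat flow, with the usual gauge fixing term ([1] §6.3). Lemma 3.2 is the uniqueness half of the slice theorem, proven by a standard integration by parts; compare [1] §2.3 and [2]. The idea of deducing invariance of a limit from a slice appears in [3] and [9]. The averaging at the end of §3 is the usual device for conjugating nearby actions of a compact group, as in [5].

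## §2. Smoothing an invariant connection

Embed $G$ in $\mathrm O(N)$ and let $E$ be the associated vector bundle. Gauge transformations and sections of $\operatorname{Ad}P$ are then sections of $\operatorname{End}E$. We use the Hilbert-Schmidt inner product. Any other invariant inner product on $\mathfrak g$ gives the same operators $d_A^*$ and equivalent norms. We have
$$g.(A+b)=A+b'\quad\Longleftrightarrow\quad\nabla_Ag=gb-b'g.\tag{2.1}$$

Let $\Pi$ be the nearest point projection onto $G$, defined and smooth on a uniform neighborhood of $G$ in the $N\times N$ matrices. It commutes with left and right multiplication by $G$, so it also acts on the fibers of $\operatorname{End}E$.

The symbol $\#$ denotes a bilinear bundle map that does not depend on any connection, and $R$ is the Riemann tensor. From now on all orbits have codimension at most three. This hypothesis is used only through the next lemma.

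**Lemma 2.1.** *Let $s$ be an invariant section of an $H$-equivariant Euclidean vector bundle with a metric connection $\nabla$. If $1/r\ge1/q-1/3$ and $(q,r)\ne(3,\infty)$, then*
$$\|s\|_r\le c\,(\|s\|_q+\|\nabla s\|_q).\tag{2.2}$$
*Moreover,*
$$\big\||s|\big\|_{L^2_3}\le c\,\|s\|_2.\tag{2.3}$$
*The constants are independent of $s$ and $\nabla$.*

*Proof.* By Kato's inequality $\big|d|s|\big|\le|\nabla s|$, it suffices to treat invariant functions. Suppose the orbit of $x$ has codimension $d\le3$. Take a $d$-dimensional disc through $x$ transverse to the orbit, and a complement $\mathfrak m\subset\mathfrak h$ to the isotropy algebra. The map $(y,\xi)\mapsto\exp(\xi).y$, with $y$ in the disc and $\xi\in\mathfrak m$, gives coordinates near $x$ in which invariant functions depend only on $y$.

Cover $X$ by finitely many small cubes in such coordinates. On each cube, (2.2) follows from the Sobolev inequality in dimension $d$. A ball of small radius $\rho$ lies in one of the cubes, and its $\xi$-coordinates fill a set of volume at most $c\rho^{n-d}\le c\rho^{n-3}$. Fubini's theorem gives (2.3). ∎

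**Proposition 2.2.** *For each $M$ there are $\epsilon_0,c>0$ with the following property. If $A\in\mathcal A^H$ satisfies $\|F_A\|_2\le M$ and $\epsilon=\|d_A^*F_A\|_{-1,A}\le\epsilon_0$, then there is $B\in\mathcal A^H$ with*
$$\|B-A\|_{1,A}\le4\epsilon,\qquad\|d_B^*F_B\|_2\le c\,\epsilon,\qquad\|F_B\|_\infty\le c.$$

*Proof.* The constants in this proof may depend on $M$ but not on $A$. We look for $B=A+a$ with
$$d_B^*F_B+d_Bd_B^*a+\lambda a=0,\tag{2.4}$$
where $\lambda\ge1$ is to be chosen. By the Weitzenböck formula, this equation has the form $La=-d_A^*F_A-Q(a)$, where
$$La=\nabla_A^*\nabla_Aa+R\#a+F_A\#a+\lambda a,\qquad Q(a)=a\#\nabla_Aa+a\#a\#a.$$

*Existence.* Let $V$ be the Hilbert space of invariant $\operatorname{Ad}P$-valued 1-forms of class $L^{1,2}$, with norm $\|\cdot\|_{1,A}$. Interpolating $L^4$ between $L^2$ and $L^6$ and using (2.2), we get
$$|\langle F_A\#a,a\rangle|\le cM\|a\|_4^2\le\tfrac12\|\nabla_Aa\|_2^2+c\|a\|_2^2.$$
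We can therefore fix $\lambda=\lambda(M)$ so that $\langle La,a\rangle\ge\frac12\|a\|_{1,A}^2$ on $V$. Then $L:V\to V^*$ has an inverse of norm at most 2. By Hölder's inequality and (2.2),
$$\|Q(a)-Q(a')\|_{V^*}\le c\,t\,\|a-a'\|_{1,A}\qquad\text{if }\ \|a\|_{1,A},\|a'\|_{1,A}\le t\le1.$$
For small $\epsilon_0$, the map $a\mapsto-L^{-1}(d_A^*F_A+Q(a))$ is thus a contraction of the closed ball of radius $4\epsilon$ in $V$. Its fixed point $a$ satisfies (2.4) against invariant test forms, and hence, by averaging over $H$, against all test forms.

*Regularity.* Since $a\in L^6$, we have $Q(a)\in L^{3/2}$ and so $a\in L^{2,3/2}$. Applying (2.2) to the invariant section $\nabla_Aa$ gives $\nabla_Aa\in L^3$, so $Q(a)\in L^2$. Repeating this step gives first $\nabla_Aa\in L^6$ and $a\in L^\infty$, and then $\nabla_Aa\in L^\infty$. The usual elliptic bootstrap now shows that $a$ is smooth.

*The curvature.* Apply $d_B^*$ to (2.4). The identity $d_B^*d_B^*F_B=0$ gives $(d_B^*d_B+\lambda)\,d_B^*a=0$, so $d_B^*a=0$. Thus
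$$d_B^*F_B=-\lambda a,$$
which proves the second estimate. Together with the Bianchi identity and the Weitzenböck formula, it also gives
$$\nabla_B^*\nabla_BF_B=-\lambda\,d_Ba+R\#F_B+F_B\#F_B.$$
Put $f=(1+|F_B|^2)^{1/2}$ and $\Delta=d^*d$. Since $|df|\le|\nabla_BF_B|$, we have $f\Delta f\le\langle\nabla_B^*\nabla_BF_B,F_B\rangle$. Hence
$$(\Delta+1)f\le w,\qquad\text{where }\ w=cf^2+\lambda|d_Ba|.$$
The bounds on $\|F_A\|_2$, $\|a\|_{1,A}$ and $\|a\|_4$ show that $\|f\|_2+\|d_Ba\|_2\le c$.

By the maximum principle, $f\le(\Delta+1)^{-1}w$. The right side is invariant, and its $L^{2,5/3}$ norm is at most $c\|w\|_{5/3}$. Two applications of (2.2), with $(q,r)=(\frac53,\frac{15}4)$ and $(\frac{15}4,\infty)$, give
$$\|f\|_\infty\le c\|w\|_{5/3}\le c\big(1+\|f\|_\infty^{4/5}\|f\|_2^{6/5}\big)\le c\big(1+\|f\|_\infty^{4/5}\big).$$
Since $4/5<1$, it follows that $\|f\|_\infty\le c$. ∎

## §3. Proofs of Theorem 1 and Theorem 2

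Fix $p=4n$. The next two statements do not involve $H$. The first is a consequence of the classical theory in [12] and [13], and Appendix A gives a direct proof.

**Proposition 3.1.** *Let $B_k\in\mathcal A$ have uniformly bounded curvature, with $\|d_{B_k}^*F_{B_k}\|_2\to0$. Along a subsequence there are $g_k\in\mathcal G$ and a Yang-Mills connection $Y\in\mathcal A$ such that $b_k=g_k.B_k-Y$ satisfies $d_Y^*b_k=0$ and tends to zero in $L^p$ and in $L^{1,2}$.*

**Lemma 3.2.** *Given $Y\in\mathcal A$, there is $\epsilon>0$ such that, for each $B\in\mathcal A$, at most one $Y'\in\mathcal G.Y$ satisfies*
$$d_{Y'}^*(B-Y')=0,\qquad\|B-Y'\|_p<\epsilon.\tag{3.1}$$

*Proof.* Suppose that $g_1^{-1}.Y$ and $g_2^{-1}.Y$ both satisfy (3.1). Then $g_i.B=Y+b_i$ with $d_Y^*b_i=0$ and $\|b_i\|_p<\epsilon$. By (2.1), $g=g_2g_1^{-1}$ satisfies $\nabla_Yg=gb_1-b_2g$. Taking the divergence gives
$$|\nabla_Y^*\nabla_Yg|\le(|b_1|+|b_2|)\,|\nabla_Yg|.$$
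Let $g_0$ be the $L^2$ projection of $g$ onto the parallel sections of $\operatorname{End}E$, and let $1/q=1/2-1/p$. Since $p>n$, the ordinary Sobolev and Poincaré inequalities give $\|g-g_0\|_q\le c\|\nabla_Yg\|_2$, with $c$ depending only on $Y$. Therefore
$$\|\nabla_Yg\|_2^2=\langle\nabla_Y^*\nabla_Yg,\,g-g_0\rangle\le2c\,\epsilon\,\|\nabla_Yg\|_2^2.$$
If $2c\epsilon<1$, then $g.Y=Y$, and so $g_1^{-1}.Y=g_2^{-1}.Y$. ∎

**Proposition 3.3.** *Every Palais-Smale sequence in $\mathcal A^H$ has a subsequence for which there are Yang-Mills connections $Y_k\in\mathcal A^H$, all in one $\mathcal G$-orbit, with $\|A_k-Y_k\|_{1,Y_k}\to0$.*

*Proof.* For large $k$, let $B_k\in\mathcal A^H$ be the connection obtained from $A_k$ by Proposition 2.2. Apply Proposition 3.1 to the $B_k$ and put $Y_k=g_k^{-1}.Y$. Then $\|B_k-Y_k\|_{1,Y_k}$ and $\|B_k-Y_k\|_p$ tend to zero. So do $\|A_k-B_k\|_{1,A_k}$ and, by (2.2), $\|A_k-B_k\|_4$. Hence
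$$\|A_k-Y_k\|_{1,Y_k}\le\|B_k-Y_k\|_{1,Y_k}+\|A_k-B_k\|_{1,A_k}+c\|A_k-Y_k\|_4\|A_k-B_k\|_4\to0.$$
It remains to show that $Y_k$ is invariant for large $k$.

We first check that each $h\in H$ preserves the orbit $\mathcal G.Y$. Since $h.B_k=B_k$, we have $\|h.Y_k-Y_k\|_p\le2\|b_k\|_p\to0$. In other words, $v_k.(h.Y)\to Y$ in $L^p$, where $v_k=g_k(h.g_k)^{-1}$. By (2.1) the $v_k$ are bounded in $L^{1,p}$, so a subsequence converges uniformly to a $G$-valued solution of $\nabla_Yv=v\,(h.Y-Y)$. This equation shows that $v$ is smooth and that $v.(h.Y)=Y$.

Now discard the finitely many $k$ for which $\|b_k\|_p$ is not less than the $\epsilon$ of Lemma 3.2. Then $Y_k$ satisfies (3.1) with $B=B_k$. So does $h.Y_k\in\mathcal G.Y$, because $B_k$ is invariant. By uniqueness, $h.Y_k=Y_k$ for all $h\in H$. ∎

*Proof of Theorem 1.* Take $Y_k$ as in Proposition 3.3, and choose $g_k\in\mathcal G$ with $g_k.Y_k=Y_1$. Then
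$$|g_k.A_k-Y_1|=|A_k-Y_k|,\qquad|\nabla_{Y_1}(g_k.A_k-Y_1)|=|\nabla_{Y_k}(A_k-Y_k)|.$$
The right sides are invariant functions that tend to zero in $L^2$. By (2.3) they tend to zero in $L^2_3$. Thus $g_k.A_k$ converges in $L^{1,2}_3$ to the invariant Yang-Mills connection $Y_1$. ∎

*Proof of Theorem 2, sufficiency.* By hypothesis, the $Y_k$ lie in finitely many $\mathcal G^H$-orbits. Pass to a subsequence that lies in one of them. The preceding proof then applies with $g_k\in\mathcal G^H$.

*Necessity.* Suppose that $A_k\in\mathcal A^H$ are gauge equivalent Yang-Mills connections, no two of which are related by $\mathcal G^H$. They form a Palais-Smale sequence. If strong Condition C holds, then after passing to a subsequence and acting by $\mathcal G^H$ we may assume that $\|A_k-A_1\|_2$ is bounded.

Write $A_k=u_k.A_1$. By (2.1) the $u_k$ are bounded in $L^{1,2}$. By Rellich's theorem we can choose $k\ne l$ so that $u=u_lu_k^{-1}$ is as close to $1$ in $L^2$ as we please.

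The equation $u.A_k=A_l$ says that $u$ is parallel for the connection
$$\nabla'u=\nabla_{A_l}\circ u-u\circ\nabla_{A_k}$$
on $\operatorname{End}E$. This connection is metric and invariant. Hence the Haar average $\bar u=\int_Hh.u\,dh$ is parallel, and $|\bar u-u|$ is locally constant. Since $\|\bar u-u\|_2\le2\|u-1\|_2$, the section $\bar u$ is uniformly close to $u$, with a bound depending only on $X$ and $\|u-1\|_2$. For a suitable choice of $k$ and $l$, we can thus define $g=\Pi(\bar u)\in\mathcal G^H$.

Parallel transport for $\nabla'$ acts by left and right multiplication by elements of $G$, so it commutes with $\Pi$. Therefore $g$ is parallel, that is, $g.A_k=A_l$. This is a contradiction. ∎

## Appendix A. Connections with bounded curvature

Here we prove Proposition 3.1. Lemma A.1 is a weak form of a theorem in [12], and its proof is a variant of the patching argument there, with radial gauges. Lemma A.2 and its use for regularity follow the standard pattern of [1] and [13].

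**Lemma A.1.** *If $B_k\in\mathcal A$ have uniformly bounded curvature, then after gauge transformations a subsequence converges uniformly to a continuous connection.*

*Proof.* We show that, for every small $\delta$, any subsequence has a further subsequence in which any two terms $B,B'$ satisfy
$$\|g.B-B'\|_\infty\le c\,\delta\quad\text{for some }g\in\mathcal G,\tag{A.1}$$
with $c$ independent of $\delta$. This suffices. Indeed, take $\delta=2^{-m}$ and a diagonal subsequence. Since $\mathcal G$ preserves uniform distances, gauge transformations can be chosen inductively so that the distances between consecutive terms are summable.

Let $\{x_i\}$ be a maximal $\delta$-separated set. The balls $U_i=D_{2\delta}(x_i)$ are convex, have bounded overlap, and carry a partition of unity with $\sum|d\chi_i|\le c/\delta$.

For each term $B$ of the sequence, radial parallel transport from $x_i$ gives a $G$-frame $s_i$ of $E$ over $U_i$. In normal coordinates its connection form is $\beta_i(x)=\int_0^1t\,\iota_xF_B(tx)\,dt$, so $|\beta_i|\le c\delta$. The transition functions $t_{ji}=s_j^{-1}s_i$ satisfy $dt_{ji}=t_{ji}\beta_i-\beta_jt_{ji}$, so $|dt_{ji}|\le c\delta$. By the Arzelà-Ascoli theorem, we may pass to a subsequence in which $|t'_{ji}-t_{ji}|\le\delta^2$ for any two terms $B,B'$.

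Put $u=\sum_i\chi_i\,s_i's_i^{-1}$. Over $U_j$ this section is represented by the matrix
$$v_j=(s_j')^{-1}us_j=1+\sum_i\chi_i\,\big(t_{ji}'t_{ji}^{-1}-1\big),$$
so $|v_j-1|\le\delta^2$ and $|dv_j|\le c\delta$. Hence $g=\Pi(u)\in\mathcal G$ is defined. It is represented by $\gamma=\Pi(v_j)$, and $|d\gamma|\le c\delta$. In the frame $s_j'$ we have
$$g.B-B'=\gamma\beta_j\gamma^{-1}-d\gamma\,\gamma^{-1}-\beta_j',$$
which gives (A.1). ∎

**Lemma A.2.** *Let $A$ be a continuous connection, and let $B_k\to A$ in $L^p$. For large $k$ there are sections $\psi_k$ of $\operatorname{Ad}P$, tending to zero in $L^{1,p}$, such that $d_A^*(e^{\psi_k}.B_k-A)=0$.*

*Proof.* The operator $d_A^*d_A:L^{1,p}\to L^{-1,p}$ is a compact perturbation of the same operator for a smooth connection, so it is Fredholm of index zero. Its kernel is $Z=\ker d_A$. Its range lies in the annihilator $Z^\circ$, and equals $Z^\circ$ by counting codimensions. Since $p>n$, the map
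$$L^{1,p}\times L^p\to Z^\circ,\qquad(\psi,b)\mapsto d_A^*\big(e^\psi.(A+b)-A\big)$$
is smooth. Its $\psi$-derivative at the origin is $-d_A^*d_A$, which is onto and has finite-dimensional kernel. The implicit function theorem completes the proof. ∎

**Lemma A.3.** *Let $D$ be a first order operator with smooth coefficients and injective symbol. Let $q$ be a smooth fiberwise polynomial map of degree at most two. Then every $L^p$ solution of $Dw=q(w)$ is smooth.*

*Proof.* We have $q(w)\in L^{p/2}$, so elliptic regularity for $D^*D$ gives $w\in L^{1,p/2}$. Since $p/2>n$, the spaces $L^{m,p/2}$ with $m\ge1$ are algebras. By induction, $w$ lies in all of them. ∎

*Proof of Proposition 3.1.* By Lemma A.1 we may assume that $B_k$ converges uniformly to a continuous connection $A$. By Lemma A.2 there are $A_0\in\mathcal A$ and $\psi\in L^{1,p}$ with $d_A^*(e^\psi.A_0-A)=0$. Put
$$Y=e^{-\psi}.A=A_0+\alpha.$$
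Then $\alpha\in L^p$, and $d_Y^*\alpha=0$ by gauge covariance. Since $\sum_j[\alpha_j,\alpha_j]=0$ in an orthonormal frame, this says that $d_{A_0}^*\alpha=0$. Choose smooth sections $\phi_k\to\psi$ in $L^{1,p}$ and replace $B_k$ by $e^{-\phi_k}.B_k$. Then $B_k\to Y$ in $L^p$.

The curvatures $F_{B_k}$ are bounded, and they converge as distributions to $F=F_{A_0}+d_{A_0}\alpha+\alpha\wedge\alpha$. They therefore converge weak-$*$ in $L^\infty$. We can thus pass to the limit in $d_{B_k}F_{B_k}=0$ and $d_{B_k}^*F_{B_k}\to0$, obtaining $d_YF=0$ and $d_Y^*F=0$. The pair $(\alpha,F)$ then solves a system
$$d_{A_0}\alpha=F-F_{A_0}-\alpha\wedge\alpha,\qquad d_{A_0}^*\alpha=0,\qquad d_{A_0}F=\alpha\#F,\qquad d_{A_0}^*F=\alpha\#F.$$
By Lemma A.3, $Y$ is a smooth Yang-Mills connection.

Now apply Lemma A.2 with $Y$ in place of $A$. We obtain $g_k=e^{\psi_k}$ such that $b_k=g_k.B_k-Y$ tends to zero in $L^p$ and $d_Y^*b_k=0$. We also have
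$$\nabla_Yg_k=g_k(B_k-Y)-b_kg_k,\qquad d_Yb_k=g_kF_{B_k}g_k^{T}-F_Y-b_k\wedge b_k.$$
These identities hold for smooth $\psi_k$, and extend to $\psi_k\in L^{1,p}$ by approximation. Lemma A.3, applied to $(g_k,b_k)$, shows that $g_k\in\mathcal G$.

Finally, write $b=b_k$ and $B=Y+b$. Then
$$F_B-F_Y=d_Yb+b\wedge b=d_Bb-b\wedge b.$$
Pair the last expression with $F_B$ and the middle one with $F_Y$. Since $d_Y^*F_Y=0$, we get
$$\|F_B-F_Y\|_2^2=\langle d_B^*F_B,b\rangle-\langle F_B+F_Y,\,b\wedge b\rangle,$$
which tends to zero as $k\to\infty$. As $b_k\to0$ in $L^4$, it follows that $d_Yb_k\to0$ in $L^2$. Since $d_Y^*b_k=0$, the Weitzenböck formula for $Y$ gives $b_k\to0$ in $L^{1,2}$. ∎
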